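\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Zeros of optimal polynomial approximants]{On the zeros of optimal polynomial approximants in $H^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal polynomial approximants in $H^2$ have no zeros in the closed unit disc, and it has been an open problem whether this persists in $H^p$. We show that it fails for every $1<p<\infty$ other than $p=2$, in every positive degree, and even when the function to be inverted is a polynomial without zeros in the closed disc. Up to its boundary circle, the set of all possible zeros is the exterior of a disc of radius $r_p$, where $2\sqrt{p-1}/p\le r_p<1$ for $p\ne2$. We also prove that $1-r_p$ is comparable to $(p-2)^2$ near $p=2$, that $r_p$ stays away from $0$ as $p\rightarrow1$, and that $r_p\sim\sqrt{(\log p)/p}$ as $p\rightarrow\infty$. The method comes from the $p-$Bergman theory of Chen and Zhang: a nonlinear reproducing formula is combined with pointwise inequalities for the $p-$Laplacian.
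\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the 1960s Robinson \cite{Robinson} proposed to invert a digital filter approximately by the method of least squares. The polynomials obtained in this way are always stable, that is, they have no zeros in the closed unit disc. This fact is tied to the theory of orthogonal polynomials (cf. \cite{Chui}, \cite{BKLSS16}), and its proofs depend on the inner product of $H^2$.

The purpose of this paper is to decide what happens in the other Hardy spaces. Let $\Delta$ be the unit disc, $\mathbb T$ the unit circle and $\mathcal P_n$ the space of polynomials of degree at most $n$. We always assume that $1<p<\infty$. For $f\in H^p=H^p(\Delta)$ with $f(0)\neq0$, the minimizing problem
\begin{equation}\label{eq:Min}
\inf\left\{\|1-qf\|_p:q\in\mathcal P_n\right\}
\end{equation}
has a unique solution $q_{n,p}[f]$, called the {\it optimal polynomial approximant} of $1/f$. The question is the following:
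\begin{center}
{\it Can $q_{n,p}[f]$ vanish in $\overline\Delta$ when $p\neq2$?}
\end{center}
It has been studied by Centner \cite{Centner}, Centner-Cheng-Felder \cite{CCF} and Cheng-Felder \cite{CF}. It is also the motivating open problem of B\'en\'eteau-Cheng-Felder-Khavinson-Manolaki-Maronikolakis \cite{BCFKMM}, who outline a possible way of proving that there are no zeros in $\Delta$.

It turns out that $p=2$ is the only exponent for which such zeros are absent. For $\lambda>0$ we set
\begin{equation}\label{eq:kappa}
\kappa_p(\lambda):=c_p\int_0^\lambda(1+s^2)^{\frac p2-1}ds,\ \ \ c_p:=\frac{2\,\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2)},
\end{equation}
\begin{equation}\label{eq:rho}
\rho_p(\lambda):=\frac{1+\lambda\kappa_p(\lambda)}{\sqrt{(1+\lambda^2)(1+\kappa_p(\lambda)^2)}}.
\end{equation}
Since $\Gamma'/\Gamma$ is strictly increasing, we have $\partial\kappa_p(\lambda)/\partial p>0$. As $\kappa_2(\lambda)=\lambda$, the Cauchy-Schwarz inequality shows that $\rho_p(\lambda)<1$ whenever $p\neq2$.

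\begin{theorem}\label{th:Main}
Let $p\neq2$. Then the following properties hold:
\begin{enumerate}
\item[$(1)$] For every $n\ge1$ there is a polynomial $f$, zero-free on $\overline\Delta$, such that $q_{n,p}[f]$ has $n$ distinct zeros in $\Delta$.
\item[$(2)$] If $w\in\mathbb C$ and $|w|>\rho_p(\lambda)$ for some $\lambda>0$, then there is a polynomial $f$, zero-free on $\overline\Delta$, such that $q_{1,p}[f]$ vanishes at $w$.
\end{enumerate}
\end{theorem}

\begin{remark}
The approach suggested in \cite[\S\,4]{BCFKMM} is to find, for an inner function $B$ and $g\in H^p$, a constant $c$ with $\|1-Bg\|_p\ge\|1-cg\|_p$. For $p\neq2$ this is in general impossible, even for a single Blaschke factor. Indeed, if $q=q_{1,p}[f]$ vanishes at $w\in\Delta$ and $B$ is the Blaschke factor at $w$, then $g=qf/B$ lies in $f\mathcal P_1$, so that $\|1-Bg\|_p<\|1-cg\|_p$ for all $c$.
\end{remark}

One then wants to know how far the zeros can penetrate into $\Delta$. A zero-free disc depending only on $p$ was found in \cite{CCF} when $f$ is inner or $p$ is an even integer. The zero-free discs obtained in \cite{BCFKMM} for general $p$ depend on $f$. We get bounds for all $p$ which depend neither on $f$ nor on $n$, and which control all zeros in $\Delta$ at once.

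\begin{theorem}\label{th:Product}
Let $f\in H^p$ with $f(0)\neq0$, and let $w_1,\cdots,w_k$ be the zeros of $q_{n,p}[f]$ in $\Delta$, counted with multiplicity. Then
\begin{enumerate}
\item[$(1)$] $|w_1\cdots w_k|\ge 2\sqrt{p-1}/p;$
\item[$(2)$] $|w_1\cdots w_k|\ge 1/49$ for $1<p\le2;$
\item[$(3)$] $|w_1\cdots w_k|\ge(1-\varepsilon_p)\sqrt{(\log p)/p}$, where $\varepsilon_p$ depends only on $p$ and tends to $0$ as $p\rightarrow\infty$.
\end{enumerate}
\end{theorem}

For $p=2$, assertion $(1)$ is the classical fact that there are no zeros in $\Delta$.

Let $\mathcal Z_p$ be the set of all zeros of all $q_{n,p}[f]$, where $n\ge1$, $f\in H^p$ and $f(0)\neq0$. We define the {\it critical radius} by
$$
r_p:=\inf\{|w|:w\in\mathcal Z_p\}.
$$
The next result describes $\mathcal Z_p$ and gives a converse to Theorem \ref{th:Product}.

\begin{theorem}\label{th:Set}
\begin{enumerate}
\item[$(1)$] Every $w$ with $|w|>r_p$ is the zero of $q_{1,p}[f]$ for some polynomial $f$ with $f(0)\ne0$. In particular,
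$$
\{|w|>r_p\}\subset\mathcal Z_p\subset\{|w|\ge r_p\}.
$$
\item[$(2)$] If $w_1,\cdots,w_n\in\Delta$ and $|w_1\cdots w_n|>r_p$, then there is a rational function $f\in H^\infty$ with $f(0)\neq0$ and $q_{n,p}[f]=(z-w_1)\cdots(z-w_n)$.
\end{enumerate}
\end{theorem}

Theorems \ref{th:Main} and \ref{th:Product} enclose $r_p$ between explicit numbers. For instance, the choice $\lambda=\sqrt2$ gives $\sqrt3/2\le r_4\le2\sqrt2/3$. These bounds are accurate enough to give the following

\begin{theorem}\label{th:Asymp}
\begin{enumerate}
\item[$(1)$] There is a numerical constant $c>0$ such that
$$
c\,(p-2)^2\le1-r_p\le(p-2)^2/p^2,\ \ \ 1<p\le3.
$$
\item[$(2)$] $0<\liminf_{p\rightarrow1+}r_p\le\limsup_{p\rightarrow1+}r_p<1$.
\item[$(3)$] $\lim_{p\rightarrow\infty}r_p\sqrt{p/\log p}=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Zeros inside $\Delta$ were known to occur in the Bergman space $A^2$ $($B\'en\'eteau-Khavinson-Liaw-Seco-Simanek \cite{BKLSS19}$)$ and in the sequence spaces $\ell^p_A$, $p\neq2$ $($Cheng-Ross-Seco \cite{CRS}$)$. In both cases the possible zeros fill the exterior of a disc. These spaces differ from $H^p$ in that multiplication by a Blaschke factor does not in general preserve the norm.
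\end{remark}

Our method is taken from the $p-$Bergman theory of Chen-Zhang \cite{CZ}. They write the Euler-Lagrange equation of an $L^p$ minimizing problem as a nonlinear reproducing formula. By integrating pointwise inequalities from the theory of the $p-$Laplacian against this formula, they obtain positivity and stability results for the minimizers. For \eqref{eq:Min} the formula reads
\begin{equation}\label{eq:RPF}
h(0)=\int_{\mathbb T}\left(1-|1-F|^{p-2}\,\overline{(1-F)}\right)h,\ \ \ \forall\,h\in f\mathcal P_n,
\end{equation}
where $F=q_{n,p}[f]f$. It is equivalent to James' orthogonality criterion \cite{James}, which is also used in \cite{BCFKMM} and the earlier papers. The point is the behavior of the integrand for $h=F$. It is nonnegative if $p=2$, while for $p\neq2$ it only lies in a sector. The opening of this sector restricts the zeros, which leads to Theorem \ref{th:Product}. In the other direction, a pole of $F$ just outside $\mathbb T$ makes the integrand concentrate to a point mass whose weight is {\it not real}. Two such masses can be placed so that \eqref{eq:RPF} holds to leading order for a function $F$ vanishing inside $\Delta$, and a stability estimate then gives Theorem \ref{th:Main}.

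\section{Definitions and basic properties}

Integrals over $\mathbb T$ are taken with respect to the normalized Lebesgue measure $m$, and functions in $H^p$ are identified with their boundary values. For standard facts on $H^p$ we refer to \cite{Duren}. In this section $f\in H^p$ and $f(0)\neq0$.

\subsection{The minimizing problem}
The minimizer in \eqref{eq:Min} exists because $f\mathcal P_n$ is finite-dimensional, and it is unique because $L^p$ is strictly convex. The following facts are standard.

\begin{proposition}[Transformation rules]\label{prop:trans}
For $c\in\mathbb C\backslash\{0\}$, $\xi\in\mathbb T$ and $n\ge 1$ we have
$$
q_{n,p}[cf]=q_{n,p}[f]/c,\ \ \ q_{n,p}[f(\xi z)]=q_{n,p}[f](\xi z),\ \ \ q_{n,p}[f(z^n)]=q_{1,p}[f](z^n).
$$
\end{proposition}

\begin{proof}
The first two rules follow from uniqueness. By the second, $q_{n,p}[f(z^n)]$ is invariant under the rotation by $2\pi/n$, so that it is a linear polynomial in $z^n$. Since $z\mapsto z^n$ preserves $m$, the third rule follows.
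\end{proof}

\begin{proposition}[Continuity]\label{prop:cont}
If $f_j\rightarrow f$ in $H^p$, then $q_{n,p}[f_j]\rightarrow q_{n,p}[f]$.
\end{proposition}

\begin{proof}
There is $c>0$ with $\|qf\|_p\ge2c\|q\|_\infty$ for $q\in\mathcal P_n$. Hence $\|qf_j\|_p\ge c\|q\|_\infty$ for large $j$. The polynomials $q_j=q_{n,p}[f_j]$ satisfy $\|q_jf_j\|_p\le2$, so they form a bounded sequence. Passing to the limit in $\|1-q_jf_j\|_p\le\|1-qf_j\|_p$, we see that every limit point of $\{q_j\}$ is the minimizer for $f$.
\end{proof}

\subsection{Pointwise inequalities}
For $a\in\mathbb C$ we set
$$
J(a):=|a|^{p-2}\bar a\ \ \ (J(0):=0),\ \ \ \ \ Q(a):=a\left(1-J(1-a)\right).
$$
The function $Q$ is continuous and vanishes only at $0$. It satisfies $Q(\bar a)=\overline{Q(a)}$ and $Q(a)=O(|a|^2)$ as $a\rightarrow0$. If we write $1-a=re^{it}$ with $r\ge0$, then $Q(a)=(1-re^{it})(1-r^{p-1}e^{-it})$, that is,
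\begin{eqnarray}
\re Q(a)&=&(r^{p-1}-1)(r-1)+(r^{p-1}+r)(1-\cos t),\label{eq:ReQ}\\
\im Q(a)&=&(r^{p-1}-r)\sin t.\label{eq:ImQ}
\end{eqnarray}
Both terms on the right of \eqref{eq:ReQ} are nonnegative. Since $|a|=|e^{-it}-r|$, we also have
\begin{equation}\label{eq:polar}
|r-1|\le|a|,\ \ \ |\sin t|\le\min\{1,|a|\}.
\end{equation}

\begin{proposition}\label{prop:ineq}
\begin{enumerate}
\item[$(1)$] For every $a\in\mathbb C$,
\begin{equation}\label{eq:sector}
\re Q(a)\ge\frac{2\sqrt{p-1}}p\,|Q(a)|.
\end{equation}
\item[$(2)$] Set $\gamma:=\max\{p,2\}$. For every $M>0$ there is $c=c(p,M)>0$ such that
\begin{equation}\label{eq:convex}
|y|^p\ge|x|^p+p\re\{J(x)(y-x)\}+c\,|y-x|^\gamma
\end{equation}
for all $x,y\in\mathbb C$ with $|x|,|y|\le M$.
\end{enumerate}
\end{proposition}

Inequality \eqref{eq:sector} goes back to Liskevich-Perelmuter \cite{LP}. For \eqref{eq:convex}, see \cite{Lind} and \cite[\S\,4]{CZ}. Short proofs of both are included in the Appendix.

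\subsection{A reproducing formula}

\begin{theorem}[Reproducing formula]\label{th:RP}
Let $q\in\mathcal P_n$ and $F=qf$. Then $q=q_{n,p}[f]$ if and only if
\begin{equation}\label{eq:Var}
\int_{\mathbb T}J(1-F)\,h=0,\ \ \ \forall\,h\in f\mathcal P_n,
\end{equation}
and this is equivalent to \eqref{eq:RPF}.
\end{theorem}

\begin{proof}
For $h\in f\mathcal P_n$ the function $\mathbb R\ni s\mapsto\|1-F-sh\|_p^p$ is convex. For $|s|\le1$ the $s-$derivative of $|1-F-sh|^p$ is dominated by $p(|1-F|+|h|)^{p-1}|h|\in L^1$. Thus the derivative of our function at $0$ is $-p\re\int_{\mathbb T}J(1-F)h$. It follows that $q$ is the minimizer if and only if these numbers vanish for all $h$. Replacing $h$ by $ih$, we arrive at \eqref{eq:Var}. The last assertion holds because $\int_{\mathbb T}h=h(0)$.
\end{proof}

The second part of the next statement is the usual reduction to degree one (compare \cite{BKLSS19}, \cite{CRS}).

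\begin{corollary}\label{cor:reduction}
Let $q=q_{n,p}[f]$. Then $q(0)\neq0$. If $q(w)=0$, then $g:=qf/(z-w)$ satisfies $g(0)\ne0$ and $q_{1,p}[g]=z-w$.
\end{corollary}

\begin{proof}
If $F=qf$ were identically zero, then \eqref{eq:RPF} with $h=f$ would give $f(0)=0$. Thus $F\not\equiv0$. By \eqref{eq:RPF} with $h=F$ and \eqref{eq:sector}, we get $\re F(0)=\int_{\mathbb T}\re Q(F)>0$, so that $q(0)\ne0$. The second assertion follows from $F\in g\mathcal P_1\subset f\mathcal P_n$.
\end{proof}

\begin{corollary}\label{cor:dilation}
Suppose that $f$ is a polynomial and $q_{1,p}[f]$ vanishes at $w_0$. Then for every $w$ with $|w|\ge|w_0|$ there is $\xi\in\overline\Delta$ such that $q_{1,p}[f(\xi z)]$ vanishes at $w$.
\end{corollary}

\begin{proof}
Write $q_{1,p}[f(sz)]=a_s+b_sz$ for $0\le s\le1$. By Proposition \ref{prop:cont} and Corollary \ref{cor:reduction}, $|b_s/a_s|$ is a continuous function of $s$. It equals $0$ at $s=0$ and $1/|w_0|$ at $s=1$, so it takes the value $1/|w|$. A rotation moves the corresponding zero to $w$.
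\end{proof}

\section{Zero-free discs}

In this section we prove Theorem \ref{th:Product}. We may assume that $q=q_{n,p}[f]$ has $k\ge1$ zeros in $\Delta$. Set
$$
F:=qf,\ \ \ A:=|F(0)|>0,
$$
and write $1-F=re^{it}$ on $\mathbb T$.

\begin{lemma}\label{lm:key}
We have
\begin{equation}\label{eq:key}
\int_{\mathbb T}\re Q(F)\le A\le|w_1\cdots w_k|\int_{\mathbb T}|Q(F)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the Blaschke product with zeros $w_1,\cdots,w_k$. Then $q/B\in\mathcal P_n$, so that both $F$ and $F/B$ may be substituted into \eqref{eq:RPF}. This gives
$$
F(0)=\int_{\mathbb T}Q(F),\ \ \ \ \ \frac{F(0)}{B(0)}=\int_{\mathbb T}Q(F)\,\overline B.
$$
Since $|B(0)|=|w_1\cdots w_k|$, we obtain \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Product}$/(1)$]
Combine \eqref{eq:sector} with \eqref{eq:key} and divide by $\int_{\mathbb T}|Q(F)|>0$.
\end{proof}

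The constant in \eqref{eq:sector} degenerates as $p\rightarrow1$ and as $p\rightarrow\infty$. To do better, we use the holomorphy of $F$ to estimate $\im Q(F)$ in the mean.

\begin{lemma}\label{lm:small}
For $1<p\le2$ we have $\int_{\mathbb T}|\im Q(F)|\le48A$.
\end{lemma}

\begin{proof}
We use the factorization argument familiar from the complex convexity of $L^1$. The function $R=1-F$ satisfies $R(w_1)=1$ and $\|R\|_1\le\|R\|_p\le1$. In particular $A\le2$. By the Riesz factorization, $R=G_1G_2$ with $G_j\in H^2$ and $|G_1|^2=|G_2|^2=|R|$ on $\mathbb T$. Note that $|G_j(0)|\le1$. Set $g_j=G_j-G_j(0)$. Since $g_1$, $\bar g_2$ and the constants are mutually orthogonal in $L^2$, we have
$$
\|g_1\|_2^2+\|g_2\|_2^2\le\int_{\mathbb T}|G_1-\overline{G}_2|^2=2\int_{\mathbb T}r(1-\cos t)\le2A
$$
in view of \eqref{eq:ReQ} and \eqref{eq:key}. Thus $v:=A+|g_1|+|g_2|$ satisfies
$$
\int_{\mathbb T}v^2\le3(A^2+2A)\le12A.
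$$
From $F=F(0)-G_2(0)g_1-G_1(0)g_2-g_1g_2$ we get $|F|\le v+v^2$. Considering the cases $v\le1$ and $v>1$ separately, we see that $\min\{|F|,|F|^2\}\le4v^2$.

Finally, $r^{p-1}$ lies between $1$ and $r$, so that \eqref{eq:ImQ} and \eqref{eq:polar} yield
$$
|\im Q(F)|\le|r-1|\,|\sin t|\le\min\{|F|,|F|^2\}\le 4v^2.
$$
It remains to integrate over $\mathbb T$.
\end{proof}

In the rest of this section $C$ denotes numerical constants.

\begin{lemma}\label{lm:Phi}
Let $p\ge2$ and $\Phi(x):=\min\{px^2,x,1\}$ for $x\ge0$. Then
$$
\int_{\mathbb T}\Phi(|F|)\le CA\log p.
$$
\end{lemma}

\begin{proof}
On the interval $|r-1|\le1/p$ the derivative of $r^{p-1}$ is at least $(p-1)(1-1/p)^{p-2}\ge p/(2e)$. Since $r^{p-1}$ is increasing, it follows that
\begin{equation}\label{eq:power}
|r^{p-1}-1|\ge\tfrac16\min\{1,p|r-1|\},\ \ \ r\ge0.
\end{equation}
We split $\re F=(1-r)+r(1-\cos t)$ as $u_1+u_2$, where $u_2=1-r$ on the set $\{|r-1|\le1/p\}$ and $u_2=0$ elsewhere. By \eqref{eq:ReQ} and \eqref{eq:power}, both $|u_1|$ and $pu_2^2$ are at most $6\re Q(F)$. Hence
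$$
\|u_1\|_1\le6A,\ \ \ \|u_2\|_2^2\le6A/p.
$$
Let $\widetilde u$ denote the conjugate function of $u$. Then $F=F_1+F_2$, where
$$
F_1=i\im F(0)+u_1+i\widetilde u_1,\ \ \ F_2=u_2+i\widetilde u_2.
$$
Clearly, $\int_{\mathbb T}\Phi(|F_2|)\le p\|F_2\|_2^2\le12A$. Kolmogorov's inequality $m\{|\widetilde u|>x\}\le C\|u\|_1/x$ gives $m\{|F_1|>x\}\le CA/x$ for all $x>0$. Thus
$$
\int_{\mathbb T}\Phi(|F_1|)=\int_0^1\Phi'(x)\,m\{|F_1|>x\}\,dx\le CA\,(2+\log p).
$$
Since $\Phi$ is nondecreasing and $\Phi(2x)\le4\Phi(x)$, we have $\Phi(|F|)\le4\Phi(|F_1|)+4\Phi(|F_2|)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:large}
For $p\ge2$ and $M>1$ we have
$$
\int_{\mathbb T}|\im Q(F)|\le\left(\sqrt{\frac p{2\log M}}+CM\log p\right)A.
$$
\end{lemma}

\begin{proof}
At points where $r^{p-1}\ge M$ we have $r-1\ge\log r\ge(\log M)/p$. Hence
\begin{eqnarray*}
\re Q(F)&\ge&(r^{p-1}-1)\left(\frac{\log M}p+\frac{\sin^2t}2\right)\\
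&\ge&\sqrt{\frac{2\log M}p}\,(r^{p-1}-1)\,|\sin t|\ \ge\ \sqrt{\frac{2\log M}p}\,|\im Q(F)|.
\end{eqnarray*}
At points where $r^{p-1}<M$ we use that $r$ lies between $1$ and $r^{p-1}$, so that
$$
|r^{p-1}-r|\le|r^{p-1}-1|\le M\min\{1,p|r-1|\}.
$$
By \eqref{eq:ImQ} and \eqref{eq:polar}, we have at such points
$$
|\im Q(F)|\le M\min\{1,p|F|\}\min\{1,|F|\}=M\,\Phi(|F|).
$$
Now integrate, and apply \eqref{eq:key} and Lemma \ref{lm:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Product}$/(2),(3)$]
By \eqref{eq:key},
$$
\frac1{|w_1\cdots w_k|}\le1+\frac1A\int_{\mathbb T}|\im Q(F)|.
$$
Thus $(2)$ follows from Lemma \ref{lm:small}. For large $p$ we take $M=\sqrt p/(\log p)^2$ in Lemma \ref{lm:large} and get
$$
\frac1{|w_1\cdots w_k|}\le1+\sqrt{\frac p{\log p-4\log\log p}}+\frac{C\sqrt p}{\log p}=(1+o(1))\sqrt{\frac p{\log p}},
$$
which is $(3)$.
\end{proof}

\section{Zeros in the unit disc}

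Throughout this section we fix $p\neq2$ and $\lambda>0$, and we set
$$
\kappa:=\kappa_p(\lambda),\ \ \ d:=1-i\lambda,\ \ \ \mu:=d\,(1+i\kappa)=(1+\lambda\kappa)+i(\kappa-\lambda).
$$
Since $\kappa>0$ and $\kappa\neq\lambda$, we may write $\mu=|\mu|e^{i\theta}$ with $0<|\theta|<\pi/2$. By \eqref{eq:rho}, $\rho:=\rho_p(\lambda)$ is equal to $\cos\theta$.

\subsection{The contribution of a pole}
Near a simple pole close to $\mathbb T$, the boundary values of a function look, after rescaling, like a multiple of $1/(1-ix)$, $x\in\mathbb R$. The multiple $d$ is chosen so that these values run over a circle through both $0$ and $1$. This makes the following integral computable.

\begin{lemma}\label{lm:integral}
We have
\begin{equation}\label{eq:integral}
\frac1\pi\int_{\mathbb R}Q\left(\frac d{1-ix}\right)dx=\mu,\ \ \ \ \ \frac1\pi\int_{\mathbb R}Q\left(\frac{\bar d}{1-ix}\right)dx=\bar\mu.
\end{equation}
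\end{lemma}

\begin{proof}
The second equality follows from the first by conjugation and the change $x\mapsto-x$. Set $r(t)=\cos t+\lambda\sin t$. The set $I=\{t\in(-\pi,\pi):r(t)>0\}$ is an interval of length $\pi$ containing $0$. The substitution $x=-\cot t$ maps $I\backslash\{0\}$ bijectively onto $\mathbb R\backslash\{\lambda\}$, with $dx=dt/\sin^2t$. For $a=d/(1-ix)$ we find
$$
a=-id\,e^{it}\sin t,\ \ \ \ \ 1-a=r(t)e^{it}.
$$
Hence
$$
Q(a)=-id\,\sin t\left(e^{it}-r(t)^{p-1}\right)=d\,\sin^2t\left(1+i\,\frac{r(t)^{p-1}-\cos t}{\sin t}\right).
$$
Thus the first expression in \eqref{eq:integral} equals $d\,(1+iK)$, where
$$
\pi K=\int_I\frac{r(t)^{p-1}-\cos t}{\sin t}\,dt.
$$
It remains to show that $K=\kappa$. We let $y_+^\alpha$ stand for $y^\alpha$ if $y>0$ and for $0$ otherwise. The principal value of $\int_I\cot t\,dt$ is zero since $I$ has length $\pi$. The principal value of $\int_{-\pi}^\pi(\cos t)_+^{p-1}dt/\sin t$ is zero since the integrand is odd. Therefore
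\begin{eqnarray*}
\pi K&=&\int_{-\pi}^\pi\frac{(\cos t+\lambda\sin t)_+^{p-1}-(\cos t)_+^{p-1}}{\sin t}\,dt\\
&=&(p-1)\int_{-\pi}^\pi\int_0^\lambda(\cos t+s\sin t)_+^{p-2}\,ds\,dt\\
&=&(p-1)\int_{-\pi/2}^{\pi/2}(\cos t)^{p-2}dt\cdot\int_0^\lambda(1+s^2)^{\frac p2-1}ds.
\end{eqnarray*}
In the last step we used Tonelli's theorem and $\cos t+s\sin t=\sqrt{1+s^2}\cos(t-\arctan s)$. Since $\int_{-\pi/2}^{\pi/2}(\cos t)^{p-2}dt=\sqrt\pi\,\Gamma(\frac{p-1}2)/\Gamma(\frac p2)$, we get $K=\kappa$.
\end{proof}

\subsection{Approximate minimizers}
Set
$$
\zeta:=e^{-i\theta},\ \ \ \ \ \chi(z):=\frac z{z-\rho}.
$$
Since $\zeta-\rho=-i\sin\theta$, the number $\mu\chi(\zeta)=i|\mu|/\sin\theta$ is purely imaginary. In other words,
\begin{equation}\label{eq:balance}
\mu\,\chi(\zeta)+\bar\mu\,\chi(\bar\zeta)=0.
\end{equation}
The points $0,\zeta,\bar\zeta$ are distinct, so there is a polynomial $g\in\mathcal P_2$ with
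$$
e^{g(0)}=|\mu|,\ \ \ e^{g(\zeta)}=2\zeta d,\ \ \ e^{g(\bar\zeta)}=2\bar\zeta\bar d.
$$
For $0<\delta<1$ we define
\begin{equation}\label{eq:fdelta}
f_\delta(z):=\frac{\delta\,e^{g(z)}}{(1+\delta-\bar\zeta z)(1+\delta-\zeta z)},\ \ \ \ \ F_\delta(z):=(\rho-z)f_\delta(z).
\end{equation}
The function $f_\delta$ is holomorphic and zero-free on $\{|z|<1+\delta\}$, and
\begin{equation}\label{eq:origin}
\lim_{\delta\rightarrow0}F_\delta(0)/\delta=\rho\,|\mu|=\re\mu.
\end{equation}

\begin{lemma}\label{lm:concentration}
The functions $F_\delta$ are uniformly bounded on $\mathbb T$. Let $\Psi:\mathbb C\rightarrow\mathbb C$ be continuous with $\Psi(a)=O(|a|^2)$ as $a\rightarrow0$. Then for every $u\in C(\mathbb T)$,
$$
\lim_{\delta\rightarrow0}\frac1\delta\int_{\mathbb T}\Psi(F_\delta)\,u=\frac{u(\zeta)}{2\pi}\int_{\mathbb R}\Psi\left(\frac d{1-ix}\right)dx+\frac{u(\bar\zeta)}{2\pi}\int_{\mathbb R}\Psi\left(\frac{\bar d}{1-ix}\right)dx.
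$$
The convergence is uniform for $u$ in a compact subset of $C(\mathbb T)$.
\end{lemma}

\begin{proof}
The points $\pm1$ cut $\mathbb T$ into two arcs, one containing $\zeta$ and the other $\bar\zeta$ as an interior point. On the first arc we write $z=\zeta e^{i\delta x}$ with $|\delta x|\le\pi$, so that $dm=\delta\,dx/2\pi$. There $|1+\delta-\zeta z|\ge|z-\bar\zeta|$ is bounded below, while
$$
|1+\delta-\bar\zeta z|^2=\delta^2+4(1+\delta)\sin^2\frac{\delta x}2\ge\frac4{\pi^2}\,\delta^2(1+x^2).
$$
It follows that $|F_\delta|\le C(1+x^2)^{-1/2}$ and $|\Psi(F_\delta)|\le C(1+x^2)^{-1}$, with $C$ independent of $\delta$. Since $\rho-\zeta=\bar\zeta(1-\zeta^2)/2$, we have for fixed $x$
$$
\lim_{\delta\rightarrow0}F_\delta(\zeta e^{i\delta x})=\frac{(\rho-\zeta)\,e^{g(\zeta)}}{(1-ix)(1-\zeta^2)}=\frac d{1-ix}.
$$
By dominated convergence, the first arc contributes the first term of the limit. The second arc is treated in the same way, with $\bar\zeta,\bar d$ in place of $\zeta,d$. The last assertion holds because the functions $\Psi(F_\delta)/\delta$ are bounded in $L^1$.
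\end{proof}

We can now check that $\rho-z$ satisfies the Euler-Lagrange equation for $f_\delta$ to leading order. For $\alpha,\beta\in\mathbb C$ we set
$$
u_{\alpha,\beta}:=\alpha+\beta\chi,\ \ \ \text{so that}\ \ \ F_\delta\,u_{\alpha,\beta}=\left(\alpha(\rho-z)-\beta z\right)f_\delta\in f_\delta\mathcal P_1.
$$

\begin{lemma}\label{lm:almost}
As $\delta\rightarrow0$ we have, uniformly for $|\alpha|+|\beta|\le1$,
$$
\int_{\mathbb T}J(1-F_\delta)\,F_\delta\,u_{\alpha,\beta}=o(\delta).
$$
\end{lemma}

\begin{proof}
The function $F_\delta u_{\alpha,\beta}$ is holomorphic near $\overline\Delta$ and takes the value $\alpha F_\delta(0)$ at $0$. By the definition of $Q$,
$$
\int_{\mathbb T}J(1-F_\delta)\,F_\delta\,u_{\alpha,\beta}=\alpha\left(F_\delta(0)-\int_{\mathbb T}Q(F_\delta)\right)-\beta\int_{\mathbb T}Q(F_\delta)\,\chi.
$$
Lemmas \ref{lm:integral} and \ref{lm:concentration} give
$$
\frac1\delta\int_{\mathbb T}Q(F_\delta)\rightarrow\re\mu,\ \ \ \ \ \frac1\delta\int_{\mathbb T}Q(F_\delta)\,\chi\rightarrow\frac{\mu\,\chi(\zeta)+\bar\mu\,\chi(\bar\zeta)}2.
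$$
The conclusion follows from \eqref{eq:origin} and \eqref{eq:balance}.
\end{proof}

\subsection{Stability of the minimizer}

\begin{theorem}\label{th:limit}
The polynomials $q_{1,p}[f_\delta]$ converge to $\rho-z$ as $\delta\rightarrow0$.
\end{theorem}

\begin{proof}
Every element of $\mathcal P_1$ can be written uniquely as $(1+\alpha)(\rho-z)-\beta z$. Thus $q_{1,p}[f_\delta]$ corresponds to the minimum point $(\alpha_\delta,\beta_\delta)$ of the convex function
$$
E_\delta(\alpha,\beta):=\|1-F_\delta-F_\delta\,u_{\alpha,\beta}\|_p^p
$$
on $\mathbb C^2$. Fix $0<\varepsilon<1$ and set $S_\varepsilon:=\{|\alpha|+|\beta|=\varepsilon\}$. For $(\alpha,\beta)\in S_\varepsilon$ the functions $x=1-F_\delta$ and $y=1-F_\delta-F_\delta u_{\alpha,\beta}$ are bounded on $\mathbb T$ independently of $\delta,\alpha,\beta$. Integrating \eqref{eq:convex} and using Lemma \ref{lm:almost}, we obtain
$$
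E_\delta(\alpha,\beta)-E_\delta(0,0)\ge c\int_{\mathbb T}|F_\delta|^\gamma|u_{\alpha,\beta}|^\gamma-o(\delta),
$$
with $c>0$ independent of $\delta,\alpha,\beta$. Since $\gamma\ge2$, Lemma \ref{lm:concentration} applies to $\Psi(a)=|a|^\gamma$. It shows that the right-hand side equals
$$
c'\delta\left(|u_{\alpha,\beta}(\zeta)|^\gamma+|u_{\alpha,\beta}(\bar\zeta)|^\gamma\right)+o(\delta)
$$
uniformly on $S_\varepsilon$, for some $c'>0$. The M\"obius map $\chi$ separates $\zeta$ and $\bar\zeta$, so the expression in parentheses has a positive minimum on $S_\varepsilon$. Hence $E_\delta>E_\delta(0,0)$ on $S_\varepsilon$ when $\delta$ is small. By convexity, this forces $|\alpha_\delta|+|\beta_\delta|<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}]
We begin with $(2)$. Let $|w|>\rho=\rho_p(\lambda)$. By Theorem \ref{th:limit} we may fix $\delta$ so that $q_{1,p}[f_\delta]$ has a zero of modulus less than $|w|$. The Taylor polynomials of $f_\delta$ converge to $f_\delta$ uniformly on $\overline\Delta$. In view of Proposition \ref{prop:cont}, a Taylor polynomial $f$ of sufficiently high order is zero-free on $\overline\Delta$, and $q_{1,p}[f]$ still has a zero of modulus less than $|w|$. Now apply Corollary \ref{cor:dilation}, and note that $f(\xi z)$ is zero-free on $\overline\Delta$ for $|\xi|\le1$.

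To get $(1)$, choose $w$ with $\rho_p(1)<|w|<1$ and take $f$ as in $(2)$. The polynomial $f(z^n)$ is zero-free on $\overline\Delta$. By Proposition \ref{prop:trans}, the zeros of $q_{n,p}[f(z^n)]$ are the $n$ roots of $z^n=w$.
\end{proof}

\section{The set $\mathcal Z_p$ and the behavior of $r_p$ as $p$ varies}

For $|w|>1$ we have $q_{1,p}[1/(z-w)]=z-w$. Together with Theorem \ref{th:Product}, this shows that
\begin{equation}\label{eq:range}
2\sqrt{p-1}/p\le r_p\le1.
\end{equation}

\subsection{Prescribing zeros}

\begin{proof}[Proof of Theorem \ref{th:Set}]
$(1)$ Let $|w|>r_p$. By Corollary \ref{cor:reduction} there is $g\in H^p$ with $g(0)\ne0$ such that $q_{1,p}[g]$ has a zero of modulus less than $|w|$. Since polynomials are dense in $H^p$, Proposition \ref{prop:cont} allows us to assume that $g$ is a polynomial. Then Corollary \ref{cor:dilation} applies.

$(2)$ Let $q=\prod_j(z-w_j)$, let $B$ be the Blaschke product with zeros $w_1,\cdots,w_n$, and set $b=B(0)$. Then $r_p<|b|<1$. By $(1)$ and Proposition \ref{prop:trans}, there is a polynomial $f_1$ with $f_1(0)\neq0$ and $q_{1,p}[f_1]=z-b$. Set
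$$
F_1:=(z-b)f_1,\ \ \ \tau(z):=\frac{b-z}{1-\bar bz},\ \ \ G:=F_1\circ\tau.
$$
Since $\tau$ is an involution, we have $F_1=G\circ\tau$, $G(0)=0$ and $G(b)=F_1(0)\neq0$. Hence $f:=(G\circ B)/q$ is a rational function in $H^\infty$ with $f(0)\neq0$.

Let $V:=J(1-G)\,G\in C(\mathbb T)$. By Theorem \ref{th:RP}, it suffices to verify that
\begin{equation}\label{eq:goal}
\int_{\mathbb T}(V\circ B)\,u=0\ \ \ \text{for}\ \ \ u=h/q,\ h\in\mathcal P_n.
\end{equation}
Given such $u$, choose $h_1\in\mathcal P_1$ so that $u_1=h_1/(z-b)$ takes the same values as $u$ at $0$ and at $\infty$. For $j\ge1$ the function $B^ju$ is holomorphic near $\overline\Delta$. For $j\ge0$ the function $B^{-j}u$ is holomorphic near $\{|z|\ge1\}\cup\{\infty\}$, and $1/B(\infty)=\bar b$. The mean-value property gives
$$
\int_{\mathbb T}B^ju=b^ju(0)\ \ (j\ge1),\ \ \ \ \ \int_{\mathbb T}B^{-j}u=\bar b^{\,j}u(\infty)\ \ (j\ge0).
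$$
The same formulas hold for the pair $\tau,u_1$ in place of $B,u$. As trigonometric polynomials are dense in $C(\mathbb T)$, we conclude that
$$
\int_{\mathbb T}(V\circ B)\,u=\int_{\mathbb T}(V\circ\tau)\,u_1=\int_{\mathbb T}J(1-F_1)\,f_1h_1.
$$
The last integral vanishes by Theorem \ref{th:RP} applied to $f_1$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Estimates of the critical radius}

\begin{proof}[Proof of Theorem \ref{th:Asymp}]
$(1)$ By \eqref{eq:range},
$$
1-r_p\le1-r_p^2\le(p-2)^2/p^2.
$$
For $p\ne2$, Theorem \ref{th:Main} gives $r_p\le\rho_p(1)$, so that
$$
1-r_p\ge\frac{1-\rho_p(1)^2}2=\frac{(\kappa_p(1)-1)^2}{4\,(1+\kappa_p(1)^2)}.
$$
The function $p\mapsto\kappa_p(1)$ is smooth with positive derivative on $[1,3]$, and it equals $1$ at $p=2$. Hence the right-hand side is at least $c\,(p-2)^2$ there.

$(2)$ This follows from $(1)$ and Theorem \ref{th:Product}$/(2)$.

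$(3)$ Set $\ell=\sqrt{(\log p)/p}$. By Theorem \ref{th:Product}$/(3)$, $\liminf_{p\rightarrow\infty}r_p/\ell\ge1$. For the reverse inequality we fix $\varepsilon>0$ and take $\lambda=(1+2\varepsilon)\ell$. Theorem \ref{th:Main} and \eqref{eq:rho} yield
$$
r_p\le\rho_p(\lambda)\le\lambda+\frac1{\kappa_p(\lambda)}.
$$
Restricting the integral in \eqref{eq:kappa} to $[(1+\varepsilon)\ell,\lambda]$, we get
$$
\kappa_p(\lambda)\ge c_p\,\varepsilon\ell\left(1+(1+\varepsilon)^2\ell^2\right)^{\frac p2-1}=(1+o(1))\,c_p\,\varepsilon\ell\,p^{(1+\varepsilon)^2/2}.
$$
Stirling's formula gives $c_p\sim\sqrt{2p/\pi}$, so that $c_p\ell\rightarrow\infty$. Thus $1/\kappa_p(\lambda)\le p^{-1/2}=o(\ell)$ for large $p$, and $\limsup_{p\rightarrow\infty}r_p/\ell\le1+2\varepsilon$. It remains to let $\varepsilon\rightarrow0$.
\end{proof}

The following questions are not decided by our arguments.

\begin{problem}
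What is the exact value of $r_p$ for $p\neq2$? Does $\mathcal Z_p$ contain the circle $|w|=r_p$?
\end{problem}

\begin{problem}
Can the lower bounds in Theorem \ref{th:Product} be replaced by $r_p$?
\end{problem}

\section{Appendix}

Let $x\neq y$ be complex numbers, $v=y-x$ and $x_s=x+sv$ for $0\le s\le1$. Since $p>1$, the function $s\mapsto J(x_s)$ is absolutely continuous, even if the segment passes through $0$. Whenever $x_s\neq0$ we have
\begin{equation}\label{eq:derivative}
v\,\frac d{ds}J(x_s)=\frac p2\,|x_s|^{p-2}|v|^2\left(1+\Big(1-\frac2p\Big)\omega_s\right),\ \ \ \omega_s:=\frac{\bar x_s^2\,v^2}{|x_s|^2|v|^2}\in\mathbb T.
\end{equation}

\medskip

{\bf Proof of (\ref{eq:sector}).} The right-hand side of \eqref{eq:derivative} lies in the closed convex cone
$$
\Sigma=\{0\}\cup\left\{z\neq0:|\arg z|\le\arcsin|1-2/p|\right\}.
$$
Integrating in $s$, we get $(J(y)-J(x))(y-x)\in\Sigma$. For $x=1$ and $y=1-a$ this says that $Q(a)\in\Sigma$. Finally, $\cos(\arcsin|1-2/p|)=2\sqrt{p-1}/p$.

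\medskip

{\bf Proof of (\ref{eq:convex}).} The derivative of $|x_s|^p$ is $p\re\{J(x_s)v\}$. By Taylor's formula and \eqref{eq:derivative},
$$
|y|^p-|x|^p-p\re\{J(x)v\}\ge p\min\{1,p-1\}\,|v|^2\int_0^1(1-s)|x_s|^{p-2}ds.
$$
If $p\le2$, then $|x_s|^{p-2}\ge M^{p-2}$, which gives \eqref{eq:convex} with $\gamma=2$. If $p>2$, we note that $|x_s|\ge|v|/8$ outside an interval of length at most $1/4$. Hence the integral over $[0,1/2]$ is at least $\frac18(|v|/8)^{p-2}$, which gives \eqref{eq:convex} with $\gamma=p$.

\end{document}
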